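\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Prob}{\mathcal M_1}
\newcommand{\sx}{\mathfrak x}
\newcommand{\sy}{\mathfrak y}

\begin{document}

\title{\Large Marked metric measure spaces via de Finetti's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} 60B10, 60G09 (Primary), 60B05 (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Marked metric measure space, Gromov-weak topology, distance matrix distribution, exchangeability.}}

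\begin{abstract}\noindent
Depperschmidt, Greven and Pfaffelhuber proved that marked metric measure spaces (mmm-spaces) form a Polish space in the marked Gromov-weak topology. We give a short proof that uses no distance between spaces and no result on the unmarked case. By de Finetti's theorem, the laws of sampled distance matrices are described by two closed conditions and one $G_\delta$ condition. They therefore form a Polish space.

The same description yields the criteria for relative compactness and tightness. We also include the known short arguments for reconstruction and for polynomials, so that all five theorems of the original paper are proved in full.
\end{abstract}

\section{Introduction}

A large random structure can be studied through its finite samples. For a metric space with a probability measure, one draws independent points and records their distances. If the points carry marks, such as the genetic types of individuals in a genealogy, these are recorded too. Convergence in law of the record is \emph{marked Gromov-weak convergence}. It underlies the construction of tree-valued population models \cite{DGP12} and the method of moments for genealogies \cite{FR24}. Such applications need the space of \emph{marked metric measure spaces} (mmm-spaces) to be Polish. This is the main theorem of Depperschmidt, Greven and Pfaffelhuber \cite{DGP11}, and it extends the unmarked result of Greven, Pfaffelhuber and Winter \cite{GPW09}.

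The proofs known to us pass through a second, geometric notion of convergence. One defines the \emph{Gromov-Prohorov metric} \cite{GPW09} or Gromov's \emph{box metric} \cite[Chapter $3\frac12$]{Gro99}; the two are equivalent \cite{Loh13}. One then proves that the metric is complete, finds a compactness criterion for it, and uses the criterion to show that convergence of samples implies convergence in the metric. The concise account of Janson \cite{Jan20} follows this route and quotes completeness and the compactness criterion from \cite{Gro99}. The marked case is reduced in \cite{DGP11} to these unmarked results. Recently, the box topology has also been described as a quotient of the weak topology on measures on the Urysohn space \cite{CPS26}.

A separate line of work asks which random matrices arise by sampling. Vershik \cite[Theorem~5]{Ver02} answered this for unmarked spaces, in terms of invariance, ergodicity and a condition on $\varepsilon$-nets. His theorem is the closest predecessor of Proposition~\ref{P:range} below. For ultrametrics, Gufler \cite{Guf18} identified Vershik's condition with the absence of isolated points, and he used de Finetti's theorem to produce the sampling measure. For trees, the corresponding condition is Aldous' \emph{leaf-tightness} \cite{Ald93}. Limits of matrix distributions which need not come from a metric space were described by Elek \cite{Ele12}.

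Our observation is that a description of this kind makes the geometric metric unnecessary. We give a short proof of such a description for marked spaces (Proposition~\ref{P:range}). It adds infinitely many points to the sample and conditions on them, a device taken from the theory of exchangeable arrays \cite{Ald85,Kal05}. The description exhibits the space of mmm-spaces as a $G_\delta$ subset of a Polish space (Theorem~\ref{T2}), and it gives relative compactness and tightness in a few lines (Theorems~\ref{T3} and~\ref{T4}). We have not found this deduction in the literature. The other two arguments are known and are written out for completeness. Reconstruction (Theorem~\ref{T1}) follows Vershik's proof, see \cite{Gro99,Ver02}. That polynomials are convergence determining (Theorem~\ref{T5}) follows from a lemma of Le Cam \cite{LeC57}, as L\"ohr \cite{Loh13} pointed out in the unmarked case.

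\section{Main results}

We begin with notation. For a metrizable space $S$, let $\Prob(S)$ be the set of Borel probability measures on $S$, with weak convergence $\Rightarrow$. Image measures are written $f_*P$. A set $F$ of bounded continuous functions on $S$ is \emph{convergence determining} if $\int f\,dP_n\to\int f\,dP$ for all $f\in F$ implies $P_n\Rightarrow P$. It is \emph{separating} if its integrals determine $P$. Constant sequences show that the first property implies the second. Throughout, $\N=\{1,2,\dots\}$, and the \emph{mark space} $(I,r_I)$ is a fixed complete separable metric space.

Apart from the Portmanteau and Stone-Weierstrass theorems and regular conditional distributions, we use the following textbook facts about a Polish space $S$.
\begin{enumerate}
\item[(F1)] $\Prob(S)$ is Polish, and its relatively compact subsets are the tight ones. Every $P\in\Prob(S)$ is inner regular with respect to compact sets. Forming the product of two measures is weakly continuous \cite{Bil99,Kec95}.
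\item[(F2)] (Alexandrov) A $G_\delta$ subset of $S$, that is, a countable intersection of open sets, is Polish \cite[Theorem~3.11]{Kec95}.
\item[(F3)] (Varadarajan) The empirical measures of an i.i.d.\ sequence in $S$ converge weakly to the common law, almost surely \cite[Theorem~11.4.1]{Dud02}.
\item[(F4)] (de Finetti) An exchangeable sequence $Y_1,Y_2,\dots$ in $S$ is conditionally i.i.d.\ given its tail $\sigma$-field $\bigcap_n\sigma(Y_i:i>n)$ \cite[Section~1.1]{Kal05}.
\end{enumerate}

\subsection{Marked metric measure spaces}

The definitions and the five theorems in this section are those of \cite{DGP11}, with the same numbering of theorems.

\begin{definition}[mmm-spaces]
An \emph{mmm-space} $(X,r_X,\mu_X)$ consists of a complete separable metric space $(X,r_X)$ and a measure $\mu_X\in\Prob(X\times I)$. Write $X_0$ for the support of the $X$-marginal of $\mu_X$. Two mmm-spaces $(X,r_X,\mu_X)$ and $(Y,r_Y,\mu_Y)$ are \emph{equivalent} if there is a distance-preserving map $\varphi:X_0\to Y_0$ with
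\[
\widetilde\varphi_*\mu_X=\mu_Y,\qquad\text{where }\widetilde\varphi(x,u):=(\varphi(x),u).
\]
The set of equivalence classes $\sx,\sy,\dots$ is denoted by $\M^I$. (After renaming its points, $X$ may be taken to be a Borel subset of $\R$, so the classes do form a set.)
\end{definition}

\begin{remark}[The two projections]
When $I$ is a single point, $\M^I$ is the space $\M$ of metric measure spaces. For $\sx\in\M^I$, let $\pi_1(\sx)\in\M$ be obtained by forgetting the marks, and let $\pi_2(\sx)\in\Prob(I)$ be the $I$-marginal of the measure.
\end{remark}

\noindent{\bf Outline:} Section~\ref{ss:top} states the results on the topology of $\M^I$, which are proved in Section~\ref{s:top}. Section~\ref{ss:random} states those on random mmm-spaces, which are proved in Section~\ref{s:random}. The one substantial step is Proposition~\ref{P:range}.

\subsection{The Gromov-weak topology}\label{ss:top}

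A \emph{marked distance matrix} on a countable set $A$ is a pair $D=(r,u)$, where $r=(r_{ij})_{i,j\in A}$ is a pseudometric on $A$ and $u=(u_i)_{i\in A}\in I^A$. These pairs form a closed subset of $\R_+^{A\times A}\times I^A$, hence a Polish space. For $A=\N$ we call this space $E$. We also regard $E$ as a closed subset of $\R_+^{\binom\N2}\times I^\N$.

\begin{definition}[Marked distance matrix distribution]
Let $\sx\in\M^I$ be represented by $(X,r_X,\mu_X)$. Consider the continuous map
\[
R^X:(X\times I)^\N\to E,\qquad (x_i,u_i)_{i\in\N}\mapsto\big((r_X(x_i,x_j))_{i,j\in\N},(u_i)_{i\in\N}\big).
\]
The measure $\nu^\sx:=R^X_*\,\mu_X^{\otimes\N}\in\Prob(E)$ is the \emph{marked distance matrix distribution} of $\sx$. Equivalent triples clearly give the same measure.
\end{definition}

\begin{theorem}[Reconstruction]\label{T1}
The map $\sx\mapsto\nu^\sx$ is injective on $\M^I$.
\end{theorem}

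\begin{definition}[Marked Gromov-weak topology]\label{D:top}
We give $\M^I$ the topology for which $\sx\mapsto\nu^\sx$ is a homeomorphism onto its range in $\Prob(E)$. This topology is metrizable, and $\sx_n\to\sx$ means $\nu^{\sx_n}\Rightarrow\nu^\sx$.
\end{definition}

The main theorem is the following.

\begin{theorem}\label{T2}
In the marked Gromov-weak topology, $\M^I$ is a Polish space.
\end{theorem}

Compactness can be checked for distances and marks separately.

\begin{theorem}[Relative compactness]\label{T3}
A set $\Gamma\subseteq\M^I$ is relatively compact if and only if $\pi_1(\Gamma)\subseteq\M$ and $\pi_2(\Gamma)\subseteq\Prob(I)$ are both relatively compact.
\end{theorem}

\subsection{Random mmm-spaces}\label{ss:random}

Convergence in distribution is usually proved with a tightness criterion and a class of test functions. The next two theorems supply them.

\begin{theorem}[Tightness]\label{T4}
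Let $(\mathcal X_j)_{j\in J}$ be any family of random elements of $\M^I$. Their laws are tight if and only if
\begin{enumerate}
\item[(i)] the laws of $\pi_1(\mathcal X_j)$, $j\in J$, are tight on $\M$, and
\item[(ii)] the laws of $\pi_2(\mathcal X_j)$, $j\in J$, are tight on $\Prob(I)$.
\end{enumerate}
\end{theorem}

\begin{definition}[Polynomials]
For $k\in\{0,1,\dots,\infty\}$, let $\mathcal C^k$ consist of the bounded continuous functions $\phi(r,u)$ on $\R_+^{\binom\N2}\times I^\N$ that depend on finitely many coordinates and are $k$ times continuously differentiable in $r$. Put
\[
\Phi^\phi(\sx):=\int\phi\,d\nu^\sx,\qquad \Pi^k:=\{\Phi^\phi:\phi\in\mathcal C^k\}.
\]
The functions $\Phi^\phi$ are called \emph{polynomials}. They are bounded and continuous on $\M^I$.
\end{definition}

\begin{theorem}[Polynomials determine convergence]\label{T5}\leavevmode
\begin{enumerate}
\item Each $\Pi^k$, $k\in\{0,1,\dots,\infty\}$, is an algebra and is separating for $\Prob(\M^I)$.
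\item Some countable algebra $\Pi^\infty_*\subseteq\Pi^\infty$ (over $\mathbb Q$) is convergence determining for $\Prob(\M^I)$.
\end{enumerate}
\end{theorem}

\section{Properties of the marked Gromov-weak topology}\label{s:top}

We show that $\sx\mapsto\nu^\sx$ is injective in Section~\ref{ss:T1} and find its range in Section~\ref{ss:range}. Theorems~\ref{T2} and~\ref{T3} are then read off in Section~\ref{ss:T23}.

\subsection{Proof of Theorem~\ref{T1}}\label{ss:T1}

Suppose that $\nu^\sx=\nu^\sy=\nu$, and choose representatives with $X=X_0$ and $Y=Y_0$. Call a sequence in $X\times I$ \emph{typical} if its empirical measures converge weakly to $\mu_X$, and likewise for $Y$. By (F3) and inner regularity, there is a compact set $K_X$ of typical sequences with $\mu_X^{\otimes\N}(K_X)>\frac12$. Choose $K_Y$ in the same way. The compact sets $R^X(K_X)$ and $R^Y(K_Y)$ both have $\nu$-measure greater than $\frac12$, so they meet. Hence there are typical sequences $(x_i,u_i)_i$ and $(y_i,u_i)_i$, with the same marks, such that
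\[
r_X(x_i,x_j)=r_Y(y_i,y_j)\qquad\text{for all }i,j.
\]
By the Portmanteau theorem, the closure of $\{x_1,x_2,\dots\}$ has full measure, so it is $X$. Thus $x_i\mapsto y_i$ extends to a distance-preserving map $\varphi:X\to Y$. The continuous map $\widetilde\varphi$ sends the empirical measures of the first sequence to those of the second. In the limit, $\widetilde\varphi_*\mu_X=\mu_Y$, so $\sx=\sy$.\qed

\subsection{Which random matrices are samples?}\label{ss:range}

Let $D=(r,u)$ be a marked distance matrix on $A$. For an injection $\sigma:B\to A$, we write
\[
D_\sigma:=\big((r_{\sigma(i)\sigma(j)})_{i,j\in B},(u_{\sigma(i)})_{i\in B}\big).
\]
For $B\subseteq A$, we write $D|_B$ for the restriction to $B$. Let $[n]:=\{1,\dots,n\}$.

\begin{proposition}[Range of the sampling map]\label{P:range}
Let $D=(r,u)$ have law $\nu\in\Prob(E)$. Then $\nu=\nu^\sx$ for some $\sx\in\M^I$ if and only if
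\begin{enumerate}
\item[(a)] $D_\sigma$ has law $\nu$ for every injection $\sigma:\N\to\N$,
\item[(b)] $D|_{[n]}$ and $D|_{\N\setminus[n]}$ are independent for every $n$,
\item[(c)] $\inf_{k\ge2}r_{1k}=0$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
If $D$ comes from an i.i.d.\ sample, then (a) and (b) are clear. Almost surely the first point lies in $X_0$, so every ball around it has positive mass and is hit by a later point. This is (c).

For the converse, we use one half of the indices to build the space and the other half as the sample.

\medskip\noindent
\emph{Step 1: Relabelling.} Use a bijection between $\Z$ and $\N$ to index $D$ by $\Z$. By (a), the law of $D$ is invariant under permutations of $\Z$, and $D_\sigma$ has law $\nu$ for every injection $\sigma:\N\to\Z$. In particular, $D|_\N$ has law $\nu$. Applying (b) to $D_\sigma$, for a bijection $\sigma:\N\to\Z$ that fixes $1,\dots,n$, we get
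\begin{equation}\label{eq:ind}
D|_{[n]}\text{ and }D|_{\Z\setminus[n]}\text{ are independent.}
\end{equation}
Applying (c) to $D_\sigma$, where $\sigma$ runs through $i,0,-1,-2,\dots$, we get that almost surely
\begin{equation}\label{eq:dense}
\inf_{k\le0}r_{ik}=0\qquad\text{for all }i\ge1.
\end{equation}

\medskip\noindent
\emph{Step 2: Conditioning.} Let $L$ be the restriction of $D$ to $\{k\le0\}$. For $i\ge1$, let $Y_i$ be the restriction of $D$ to $\{k\le0\}\cup\{i\}$, with the index $i$ renamed $1$. Thus $Y_i$ records $L$, the distances $(r_{ik})_{k\le0}$ and the mark $u_i$. The sequence $Y_1,Y_2,\dots$ takes values in a Polish space and is exchangeable. By (F4), it is conditionally i.i.d.\ given its tail $\sigma$-field $\mathcal T$.

Since $L$ is part of every $Y_i$, it is $\mathcal T$-measurable. Since $\mathcal T\subseteq\sigma(D|_{\Z\setminus[n]})$, \eqref{eq:ind} shows that $\mathcal T$ is independent of $D|_{[n]}$ for every $n$, and hence of $D|_\N$. So almost every value $Q$ of a regular conditional distribution of $D$ given $\mathcal T$ has the following properties:
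\begin{itemize}
\item under $Q$, the matrix $L$ is a.s.\ constant and \eqref{eq:dense} holds a.s.;
\item under $Q$, the sequence $Y_1,Y_2,\dots$ is i.i.d.;
\item under $Q$, the matrix $D|_\N$ has law $\nu$.
\end{itemize}
Fix one such $Q$, and work under $Q$ from now on.

\medskip\noindent
\emph{Step 3: The space.} Let $(X,r_X)$ be the metric completion of the pseudometric space $(\{k\le0\},r)$. It is complete and separable, and it is not random because $L$ is constant. For $i,m\ge1$, let $k_m(i)$ be the largest $k\le0$ with $r_{ik}<1/m$, which exists by \eqref{eq:dense}. The triangle inequality gives
\[
r_{k_m(i)\,k_{m'}(i)}<\frac1m+\frac1{m'},\qquad
\big|r_{k_m(i)\,k_m(j)}-r_{ij}\big|<\frac2m .
\]
By the first bound, $k_m(i)$ converges to a point $x_i\in X$ as $m\to\infty$. By the second, $r_X(x_i,x_j)=r_{ij}$ for all $i,j\ge1$.

Each $k_m(i)$ is a measurable function of $Y_i$, and this function does not depend on $i$. The same is then true of the limit $x_i$. Hence the pairs $(x_i,u_i)$ are i.i.d., with some law $\mu\in\Prob(X\times I)$, and $D|_\N=R^X((x_i,u_i)_{i\in\N})$. As $D|_\N$ has law $\nu$, we conclude that $\nu=\nu^\sx$ for the class $\sx$ of $(X,r_X,\mu)$.
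\end{proof}

\subsection{Proofs of Theorems~\ref{T2} and~\ref{T3}}\label{ss:T23}

Let $C\subseteq\Prob(E)$ be the set of laws satisfying (a) and (b). The law of $D_\sigma$, the joint law of $D|_{[n]}$ and $D|_{\N\setminus[n]}$, and the product of the laws of these two restrictions all depend continuously on $\nu$. So (a) and (b) are equalities between continuous functions of $\nu$, and \emph{$C$ is closed}.

\begin{proof}[Proof of Theorem~\ref{T2}]
The sets $G_m:=\bigcup_{k\ge2}\{r_{1k}<1/m\}$ are open in $E$ and decrease to $\{\inf_{k\ge2}r_{1k}=0\}$. Proposition~\ref{P:range} therefore says that
\[
\{\nu^\sx:\sx\in\M^I\}=C\cap\bigcap_{m\ge1}\Big\{\nu:\nu(G_m)>1-\frac1m\Big\}.
\]
Each set in braces on the right is open, by the Portmanteau theorem. So the range of $\sx\mapsto\nu^\sx$ is a $G_\delta$ subset of the Polish space $C$, and it is Polish by (F2). By Definition~\ref{D:top}, it is homeomorphic to $\M^I$.
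\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Under $\nu^\sx$, the matrix $r$ has law $\nu^{\pi_1(\sx)}$ and each $u_i$ has law $\pi_2(\sx)$. Hence $\pi_1$ and $\pi_2$ are continuous, which gives necessity.

For sufficiency, take a sequence $(\sx_n)$ in $\Gamma$. After passing to a subsequence, $\pi_1(\sx_n)$ converges to some $\sy\in\M$ and $\pi_2(\sx_n)$ converges in $\Prob(I)$. Then the laws of $r$ and of each $u_i$ under $\nu^{\sx_n}$ converge, so they are tight. Tightness on a countable product can be checked factor by factor. Thus $\nu^{\sx_n}\Rightarrow\nu$ along a further subsequence, and $\nu\in C$ because $C$ is closed. Under $\nu$, the matrix $r$ has law $\nu^\sy$. Condition (c) involves only $r$ and holds for $\nu^\sy$, so it holds for $\nu$. By Proposition~\ref{P:range}, $\nu=\nu^\sx$ for some $\sx\in\M^I$, and $\sx_n\to\sx$ along this subsequence.
\end{proof}

\begin{remark}[A complete metric]
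In the course of their proof, the authors of \cite{DGP11} show that the marked Gromov-Prohorov metric is complete and induces the topology. We neither use nor reprove this auxiliary fact. If an explicit complete metric is wanted, the following one will do. Let $d_{\rm Pr}$ be the Prohorov metric for a complete metric on $E$, and put
\begin{align*}
\Delta_m(\nu)&:=\int\min(1,r_{12},\dots,r_{1m})\,d\nu,\qquad m\ge2,\\
d(\sx,\sy)&:=d_{\rm Pr}(\nu^\sx,\nu^\sy)+\sup_{m\ge2}\big|\Delta_m(\nu^\sx)-\Delta_m(\nu^\sy)\big|.
\end{align*}
The functions $\Delta_m$ are continuous and decrease in $m$, and (c) says that $\Delta_m(\nu)\to0$. If $\sx_n\to\sx$, then $\limsup_n d(\sx_n,\sx)\le2\Delta_m(\nu^\sx)$ for every $m$, so $d$ induces the topology. If $(\sx_n)$ is $d$-Cauchy, then $\nu^{\sx_n}\Rightarrow\nu$ for some $\nu\in C$. The sequence $(\Delta_m(\nu))_m$ is then a uniform limit of null sequences, so $\nu$ satisfies (c). Thus $(\sx_n)$ converges in $\M^I$.
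\end{remark}

\section{Properties of random mmm-spaces}\label{s:random}

Theorem~\ref{T4} follows directly from Theorem~\ref{T3}. For Theorem~\ref{T5} we apply one general lemma twice, first on $E$ and then on $\M^I$.

\subsection{Proof of Theorem~\ref{T4}}

Continuous maps preserve tightness, so (i) and (ii) are necessary. Conversely, given $\varepsilon>0$, choose compact sets $K_1\subseteq\M$ and $K_2\subseteq\Prob(I)$ with $\mathbf P(\pi_i(\mathcal X_j)\notin K_i)\le\varepsilon/2$ for $i=1,2$ and all $j$. The set $K:=\pi_1^{-1}(K_1)\cap\pi_2^{-1}(K_2)$ is closed, and hence compact by Theorem~\ref{T3}. It satisfies $\mathbf P(\mathcal X_j\notin K)\le\varepsilon$ for all $j$.\qed

\subsection{Convergence determining products}

The following is a special case of Le Cam's theorem \cite{LeC57}; see also \cite[Section~2]{Loh13}.

\begin{lemma}[Le Cam]\label{L:lecam}
Let $S$ be metrizable, and let $F$ be a countable set of bounded continuous functions on $S$. Suppose that $s_n\to s$ whenever $f(s_n)\to f(s)$ for all $f\in F$. Then the finite products of elements of $F$ are convergence determining for $\Prob(S)$.
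\end{lemma}

\begin{proof}
By assumption, $\iota(s):=(f(s))_{f\in F}$ is a homeomorphism from $S$ onto a subset of the compact metrizable space $K:=\prod_{f\in F}[-\|f\|_\infty,\|f\|_\infty]$. Suppose that $\int g\,dP_n\to\int g\,dP$ for all finite products $g$. The Stone-Weierstrass theorem on $K$ gives $\iota_*P_n\Rightarrow\iota_*P$. Every open $G\subseteq S$ equals $\iota^{-1}(O)$ for some open $O\subseteq K$, so
\[
\liminf_n P_n(G)=\liminf_n\iota_*P_n(O)\ge\iota_*P(O)=P(G).
\]
By the Portmanteau theorem, $P_n\Rightarrow P$.
\end{proof}

\subsection{Proof of Theorem~\ref{T5}}

The set $\Pi^k$ is a vector space containing the constants. Let $\phi,\psi\in\mathcal C^k$, where $\phi$ depends only on $D|_{[n]}$, and let $\sigma(i):=i+n$. By (a) and (b),
\[
\Phi^\phi(\sx)\,\Phi^\psi(\sx)=\int\phi(D)\,\psi(D_\sigma)\,\nu^\sx(dD).
\]
The integrand belongs to $\mathcal C^k$, so $\Pi^k$ is an algebra.

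Fix a countable dense set $I_0\subseteq I$. The countably many functions
\[
e^{-r_{ij}}\quad(i<j),\qquad \min\big(1,r_I(u_i,v)\big)\quad(i\in\N,\ v\in I_0)
\]
satisfy the assumption of Lemma~\ref{L:lecam} on $E$. Their finite products thus form a countable set $V\subseteq\mathcal C^\infty$ which is convergence determining for $\Prob(E)$. In particular, $\sx_n\to\sx$ whenever $\Phi^\phi(\sx_n)\to\Phi^\phi(\sx)$ for all $\phi\in V$.

This says that $F:=\{\Phi^\phi:\phi\in V\}$ satisfies the assumption of Lemma~\ref{L:lecam} on $\M^I$. Let $\Pi_*^\infty\subseteq\Pi^\infty$ be the $\mathbb Q$-algebra generated by $F$. It is countable, and by the lemma it is convergence determining for $\Prob(\M^I)$. Every $\Pi^k$ contains $\Pi_*^\infty$ and is therefore separating.\qed

\end{document}
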